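\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,a4wide}
\def\e{\epsilon}
\def\w{\wedge}
\def\dbar{\bar\partial}
\def\C{\mathbb C}
\def\Pk{\mathbb P}
\def\1{\mathbf 1}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Ima}{Im}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\diag}{diag}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Poincar\'e-Lelong type formulas with factorized residue terms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $g\colon E\to F$ be a holomorphic morphism of Hermitian vector bundles. We attach to $g$ a residue current $R^g$ of bidegree $(0,*)$ and prove, for every characteristic form of $E$ and $F$, a Poincar\'e-Lelong type formula whose residue term is the product of $R^g$ and an explicit smooth form. Nothing is assumed about the degeneracy loci of $g$. For the Segre form of $E$ we obtain Andersson's formula together with a factorization of his current $M^g$, which answers a question of his. We also find the exact range in which the classical residue currents suffice. If $E$ is a line bundle and $g$ vanishes in codimension $\kappa$, then $M^g_k$ factors through the Bochner-Martinelli current of $g^{\otimes N}$ for $k\le N\kappa+1$, and in general for no larger $k$. In higher rank the Buchsbaum-Rim current suffices only for $k=\kappa$, and there are morphisms for which no residue of an almost semi-meromorphic current does.
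\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a connected complex manifold of dimension $n$ and put $dd^c=\dbar\partial/2\pi i$. For a holomorphic section $g\not\equiv0$ of a Hermitian line bundle $L$, with Chern connection $D$, the Poincar\'e-Lelong formula can be written
\begin{equation}\label{pl}
dd^c\log|g|^2=\dbar\frac1g\w\frac{Dg}{2\pi i}-c_1(L).
\end{equation}
Here the Lelong current of the divisor of $g$ is split into two factors. One is a residue current, whose annihilator is the ideal generated by $g$, and the other is smooth.

Now let $g\colon E\to F$, $g\not\equiv 0$, be a holomorphic morphism of Hermitian vector bundles of ranks $r$ and $m$. Let $Z$ be the set where $g$ is not injective, $Z_0$ the set where its rank is not optimal, and $\kappa=\codim Z_0$. If $g$ is generically injective, then $Z=Z_0$. The main theorem of Andersson's paper \cite{An} is the formula
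\begin{equation}\label{and}
dd^cW^g=M^g+\1_{X\setminus Z}s(\Ima g)-s(E),
\end{equation}
where $s=1/c$ is the Segre form and $M^g=\sum M^g_k$ is a sum of closed $(k,k)$-currents with support on $Z$. The Lelong numbers of $M^g$ generalize the Segre numbers of an ideal and, by \cite{ALNW}, the Buchsbaum-Rim multiplicity. In \cite{AL} the formula is extended to metrics with analytic singularities. General transgression formulas for morphisms are found in \cite{HL}, modulo $d$-exact terms, and in \cite{CGL}, modulo $dd^c$-exact terms.

Factorizations as in \eqref{pl} are known for sections of bundles with trivial metric, \cite{A05}, for the residue term in the formula for $c(F)$ when $E$ is a trivial line bundle, \cite{A07}, and for the fundamental cycle of an analytic space, \cite{LW}. At the end of \cite{An} it is asked whether $M^g$ is the product of a residue current and a smooth form. The question is left open there even for $r=1$.

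\smallskip
In this paper we prove a factorized version of \eqref{and} for all ranks and all characteristic forms. Let $g^\dagger$ be the Hermitian adjoint of $g$, and consider the smooth sections
$$
\sigma_\e=(g^\dagger g+\e)^{-1}g^\dagger,\qquad \e>0,
$$
of $\Hom(F,E)$. We shall see that the currents
\begin{equation}\label{rab}
R^{a,b}=\1_{Z_0}\lim_{\e\to0}\sigma_\e^{\otimes a}\otimes(\dbar\sigma_\e)^{\otimes b},\qquad a,b\ge0,
\end{equation}
exist, and we denote their collection by $R^g$. If $r=1$, then the $R^{0,b}$ are, up to constants, the components of the Bochner-Martinelli current. If $g$ is generically injective, then $R^g$ contains the Buchsbaum-Rim current of \cite{A06}.

Let $\zeta$ be an indeterminate section of $\Hom(F,E)$, and let $P$ be a polynomial in the entries of $\zeta$ and $\dbar\zeta$ whose coefficients are smooth forms. We write $R^g[P]$ for the result of replacing each monomial in $P$ by the corresponding entry of $R^{a,b}$. Thus $R^g[P]$ is the product of $R^g$ and a smooth form. Let $\Phi(A,B)$ be a polynomial in an $r\times r$ matrix and an $m\times m$ matrix that is invariant under conjugation of each of them. Let $\Phi(E,F)=\Phi(\frac i{2\pi}\Theta_E,\frac i{2\pi}\Theta_F)$ be the associated characteristic form, and put
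$$
\varphi_\Phi=\Phi\Big(\frac i{2\pi}\big(\Theta_E+\dbar(\zeta\, Dg)\big),\ \frac i{2\pi}\big(\Theta_F-\dbar(Dg\,\zeta)\big)\Big).
$$
Since $\dbar Dg=\Theta_Fg-g\Theta_E=:\Theta g$, the coefficients of $\varphi_\Phi$ are universal polynomials in $g$, $Dg$ and the curvature tensors.

\begin{thm}\label{thmA}
The limits in \eqref{rab} exist, and $R^{a,b}$ is a pseudomeromorphic $(0,b)$-current that vanishes if $b<\kappa$. For each $\Phi$ there is a locally integrable $W_\Phi$, smooth outside $Z_0$, such that
\begin{equation}\label{main}
dd^cW_\Phi=R^g[\varphi_\Phi]+\1_{X\setminus Z_0}\Phi\big(\Ker g\oplus\Ima g,\ E/\Ker g\oplus F/\Ima g\big)-\Phi(E,F).
\end{equation}
The middle term on the right is locally integrable, and $R^g[\varphi_\Phi]$ is closed and of order $0$.
\end{thm}

The same current $R^g$ thus serves for every $\Phi$. For the Segre form of $E$ we get \eqref{and} with the required factorization.

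\begin{cor}\label{corA}
If $g$ is generically injective, then
\begin{equation}\label{mfac}
M^g=R^g\Big[\det\Big(I+\frac i{2\pi}\big(\Theta_E+\zeta\,\Theta g+\dbar\zeta\w Dg\big)\Big)^{-1}\Big].
\end{equation}
For a general $g$ the right hand side is $\1_{Z_0}M^g$.
\end{cor}

Taking $\Phi=c(F)$ and multiplying \eqref{main} by $s(E)$ we get the following. For trivial $E$, and without the factorization, such a formula is \cite[Proposition~1.3]{An}.

\begin{cor}
If $g$ is generically injective and $\Phi=c(F)$, then
$$
dd^c\big(s(E)\w W_\Phi\big)=s(E)\w R^g[\varphi_\Phi]+\1_{X\setminus Z}c(F/\Ima g)-s(E)\w c(F).
$$
\end{cor}

It is natural to ask whether $R^g$ can be replaced by a classical residue current. We say that a current $\mu$ \emph{factors through} a current $R$ if locally $\mu$ is a finite sum of products of smooth forms and entries of $R$. The next two theorems give the answer for $M^g$.

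\begin{thm}\label{thmB}
Assume that $E$ is a line bundle and let $N\ge1$. If $k\le N\kappa+1$, then $M^g_k$ factors through the Bochner-Martinelli current of $g^{\otimes N}$. For all $N,\kappa\ge1$ and $k>N\kappa+1$ there is a $g$ with $\codim Z=\kappa$ for which this fails.
\end{thm}

So all of $M^g$ factors through one Bochner-Martinelli current as soon as $N\kappa\ge n-1$, whereas the Bochner-Martinelli current of $g$ itself suffices in general precisely up to degree $\kappa+1$.

\begin{thm}\label{thmC}
Assume that $r\ge2$ and that $g$ is generically injective.

\smallskip\noindent
(i) $M^g_\kappa$ factors through the Buchsbaum-Rim current of $g$. For all $r\ge2$, $\kappa\ge1$ and $k>\kappa$ there is a $g$ with $\codim Z=\kappa$ such that $M^g_k$ does not.

\smallskip\noindent
(ii) If $g=\diag(z,zx)$ on $\C^2_{z,x}$, with trivial metrics, then $M^g_2$ does not factor through the residue of any almost semi-meromorphic current.
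\end{thm}

By (ii), the residue currents of generically exact Hermitian complexes, \cite{AW07}, cannot take the place of $R^g$ in Corollary~\ref{corA}, whichever complex is chosen. In the positive statements of Theorems~\ref{thmB} and~\ref{thmC} the smooth factors are again polynomials in $g$, $Dg$ and the curvature tensors. The negative statements exclude all smooth factors.

Several ingredients are borrowed. The sections $\sigma_\e$ occur in Harvey and Lawson's approximation of singular connections, \cite{HL}. The modification that we use is MacPherson's graph construction, \cite{BFM}, and the potential $W_\Phi$ is formed as in \cite{BGS} and \cite{CGL}. In particular, the existence of \emph{some} residue term in \eqref{main} follows by the method of \cite{CGL}. That $M^g$ arises from the metrics $|g\alpha|^2+\e|\alpha|^2$ is proved in \cite{AL}. What is new is the convergence in \eqref{rab}, where no trace is taken and the limits need not have order $0$, the resulting factorization, and the sharp ranges.

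Section~\ref{prel} contains known material and Section~\ref{graph} the graph construction. In Section~\ref{defsec} we state an extended version of Theorem~\ref{thmA} and Corollary~\ref{corA}, which is proved in Section~\ref{proofsec}. The positive parts of Theorems~\ref{thmB} and~\ref{thmC} are proved in Section~\ref{class}, and the examples in Section~\ref{exsec} give the negative parts.

\section{Preliminaries}\label{prel}

\subsection{Residue currents}
We use the following facts from \cite{AW10,AW18}. The sheaf of pseudomeromorphic currents contains the principal value currents $1/f$. It is closed under $\dbar$, under multiplication by smooth forms, and under direct images by modifications and by projections $X\times\Pk^1\to X$. Let $V$ be the zero set of a holomorphic tuple $h$ and let $\chi$ be a smooth function that is $0$ near $0$ and $1$ near $\infty$. If $\mu$ is pseudomeromorphic, then so are
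$$
\1_{X\setminus V}\mu=\lim_{\delta\to0}\chi(|h|^2/\delta)\mu,\qquad \1_V\mu=\mu-\1_{X\setminus V}\mu,
$$
and they depend only on $V$ and $\mu$. The operator $\1_V$ commutes with multiplication by smooth forms, and $\1_V\pi_*\mu=\pi_*\1_{\pi^{-1}V}\mu$. The \emph{dimension principle} says that a pseudomeromorphic $(*,b)$-current with support on a variety of codimension $>b$ vanishes.

A current $v$ is \emph{almost semi-meromorphic} if $v=\pi_*(\omega/f)$, where $\pi$ is a modification, $f\not\equiv0$ is a holomorphic section of a line bundle, and $\omega$ is a smooth form with values in that bundle. Such currents form an algebra over the smooth forms, and $\1_Vv=0$ if $\codim V>0$. We identify $v$ with its restriction to a Zariski-open set $X\setminus V$ where it is smooth. The smooth form $\dbar v$ on $X\setminus V$ is again almost semi-meromorphic, and the \emph{residue} of $v$ is
\begin{equation}\label{res}
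\res v=\1_V\dbar v=\pi_*\big(\dbar(1/f)\w\omega\big).
\end{equation}

We also need the theorem of Herrera and Lieberman, \cite{HeLi}: if $f$ is a holomorphic function on a manifold $Y$ of dimension $n+1$, nowhere locally zero, and $\psi$ is a test form of bidegree $(n+1,n)$, then
\begin{equation}\label{heli}
\lim_{\delta\to0}\int_{|f|=\delta}\frac\psi f=\int_Y\dbar\frac1f\w\psi.
\end{equation}

\subsection{Bochner-Martinelli and Buchsbaum-Rim currents}\label{bmbr}
Over $X\setminus Z_0$ let $\sigma\colon F\to E$ be the minimal inverse of $g$. It vanishes on $(\Ima g)^\perp$ and inverts $g\colon(\Ker g)^\perp\to\Ima g$. On a modification where $\Ker g$ and $\Ima g$ extend as subbundles, $\sigma$ is a composition of smooth morphisms and a meromorphic one. Hence $\sigma$ is almost semi-meromorphic.

Assume that $g$ is generically injective. Given a local holomorphic frame $e_1,\ldots,e_r$ for $E$, write $\zeta=\sum e_i\otimes\zeta^i$, with $\zeta^i$ in $F^*$, and $\zeta(\lambda)=\sum\lambda_i\zeta^i$ for $\lambda\in\C^r$. We work in the exterior algebra of $F^*\oplus T^*X$ and let
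$$
u_b(\zeta)=\zeta^1\w\cdots\w\zeta^r\w\big(\dbar\zeta(\lambda)\big)^{b-1}.
$$
The \emph{Buchsbaum-Rim current} $B^g$ has the components $B_1=\res\sigma$ and $B_b=\res u_b(\sigma)$, $2\le b\le m-r+1$. Its entries are the coefficients with respect to $\lambda$ and a frame for $\Lambda F^*$. Up to constants this is the current that \cite{A06} associates with the dual morphism $g^*$. Its main property is that a holomorphic section of $E^*$ that annihilates it is locally in the image of $g^*$.

If $r=1$, then $g$ is a section of $H=F\otimes E^*$ and $B^g$ is the \emph{Bochner-Martinelli current}, \cite{PTY,A05}. Let
$$
\Omega(y_1,\ldots,y_b)=\sum_j(-1)^{j-1}y_j\,\dbar y_1\w\cdots\widehat{\dbar y_j}\cdots\w\dbar y_b .
$$
The entries of $B_b$ are then, up to constants, $\res\Omega(\sigma\cdot v_1,\ldots,\sigma\cdot v_b)$, where the $v_j$ belong to a holomorphic frame for $H$. Notice that $\Omega(fy)=f^b\Omega(y)$ for any smooth function $f$.

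\subsection{The current $M^g$}\label{mg}
Let $p\colon\Pk(E)\to X$ be the bundle of lines in $E$, let $L\subset p^*E$ be the tautological bundle, and put $\omega_E=-c_1(L)$. By \cite{Mour}, $s(E)=p_*\sum\omega_E^\ell$ for any Hermitian metric on $E$. The restriction $G=g\alpha$ of $g$ to $L$ is a section of $p^*F\otimes L^*$, with norm $|g\alpha|/|\alpha|$. Let $\pi$ be a smooth modification of $\Pk(E)$ on which the ideal of $G$ is principal, with divisor $\Delta'$. Suppressing pullbacks,
\begin{equation}\label{ddG}
dd^c\log|G|^2=[\Delta']+\omega_F-\omega_E
\end{equation}
for a smooth closed form $\omega_F$. The definition \cite[Definition~4.1]{An} amounts to
\begin{equation}\label{mdef}
M^g=p_*\pi_*\Big([\Delta']\w\sum_{i,j\ge0}\omega_E^i\w\omega_F^j\Big).
\end{equation}
If $G$ defines a regular embedding, with fundamental cycle $Z'$ and normal bundle $\mathcal N$, then $\mathcal N\otimes L$ inherits a metric from $F$, and by \cite[Section~2.6]{An},
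\begin{equation}\label{reg}
M^g=p_*\big(s(L)\w s(\mathcal N\otimes L)\w[Z']\big).
\end{equation}
A \emph{generalized cycle}, \cite{AESWY}, is a locally finite integer combination of direct images, under proper holomorphic mappings, of products of Chern forms. Such a current has integer multiplicities.

\section{The graph construction}\label{graph}

For $x\in X$ and $t\in\C\setminus\{0\}$ let
$$
S_{x,t}=\{(t\alpha,g(x)\alpha);\ \alpha\in E_x\}\subset E_x\oplus F_x .
$$
This subbundle extends across $t=\infty$, where it is $E$. If $\rho$ is the optimal rank of $g$, its Pl\"ucker coordinates are proportional to the entries of $t^{\rho-j}\Lambda^jg$, $0\le j\le\rho$. Their common zero set is $Z_0\times\{0\}$. By Hironaka's theorem there is a smooth modification $Y\to X\times\Pk^1$, biholomorphic outside $Z_0\times\{0\}$, on which the ideal that they generate is principal. Let $\tau\colon Y\to X$ be the induced proper mapping.

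Now $S$ extends to a subbundle of $\tau^*(E\oplus F)$ over $Y$. We give $S$ and $Q=\tau^*(E\oplus F)/S$ the induced metrics. The zero divisor of $t$ on $Y$ is $X'+\Delta$, where $X'$ is the strict transform of $X\times\{0\}$ and $\Delta$ is mapped into $Z_0$. At $(x,0)$ with $x\notin Z_0$ we have the orthogonal sums
\begin{equation}\label{zero}
S=\Ker g\oplus\Ima g,\qquad Q=E/\Ker g\oplus F/\Ima g .
\end{equation}
Indeed, $S_{x,t}$ contains $\Ker g(x)$ and $(t\alpha,g\alpha)\to(0,g\alpha)$ when $t\to0$, so \eqref{zero} follows by counting dimensions.

Let $\Pi$ be the component $F\to E$ of the orthogonal projection onto $S$. It is a smooth section of $\tau^*\Hom(F,E)$ on all of $Y$.

\begin{lma}\label{fibre}
On $X\times\{t\}$, where $0<|t|^2=\e<\infty$, we have $\Pi=t\sigma_\e$, and the pullback of $\Phi(S,Q)$ is $\varphi_\Phi(\sigma_\e)$.
\end{lma}

\begin{proof}
If $J=(t,g)\colon E\to E\oplus F$, then the projection is $J(J^\dagger J)^{-1}J^\dagger$ and $J^\dagger J=g^\dagger g+\e$. This gives the first claim.

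By means of $J$ the bundle $S$ is isometric to $E$ with the metric $h_\e(\alpha,\beta)=\langle g\alpha,g\beta\rangle+\e\langle\alpha,\beta\rangle$. Notice that $h_\e(\sigma_\e v,\beta)=\langle v,g\beta\rangle$. For holomorphic $\alpha$ and $\beta$ therefore
$$
\partial h_\e(\alpha,\beta)=h_\e(D\alpha,\beta)+\langle(Dg)\alpha,g\beta\rangle=h_\e\big(D\alpha+\sigma_\e(Dg)\alpha,\beta\big).
$$
Thus the Chern connection of $h_\e$ is $D+\sigma_\e Dg$, and its curvature is $\Theta_E+\dbar(\sigma_\e Dg)$.

The dual of $Q$ is $\{(-g^*\beta,t\beta);\ \beta\in F^*\}$, which is isometric to $F^*$ with the metric $|g^*\beta|^2+\e|\beta|^2$. Since $\sigma_\e=g^\dagger(gg^\dagger+\e)^{-1}$, the section $\sigma_\e$ associated with $g^*$ is the transpose of the one associated with $g$. Applying the computation above to $g^*$ and dualizing, we find that the curvature of $Q\simeq F$ is $\Theta_F-\dbar(Dg\,\sigma_\e)$.
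\end{proof}

\begin{lma}\label{limit}
Let $\omega$ be a smooth form on $Y$ and let $\nu\ge0$ be an integer. Assume that the pullback of $t^{-\nu}\omega$ to $X\times\{t\}$ is a form $\omega_\e$ that depends only on $\e=|t|^2$. Then
$$
\lim_{\e\to0}\omega_\e=\tau_*\Big(\frac1{2\pi i}\dbar\frac1{t^{\nu+1}}\w dt\w\omega\Big),
$$
and this current is pseudomeromorphic.
\end{lma}

\begin{proof}
We may assume that $\omega$ has pure bidegree. Let $\xi$ be a test form on $X$ of complementary bidegree. The set $\{|t|^2=\e\}$ is the product of a circle and $X$, and $dt\w d\bar t$ vanishes on it. Hence
$$
\int_X\omega_\e\w\xi=\frac1{2\pi i}\int_{|t|^2=\e}\frac{dt\w\omega\w\tau^*\xi}{t^{\nu+1}} .
$$
The numerator is a smooth $(n+1,n)$-form whose support meets $\{|t|\le1\}$ in a compact set. So we can apply \eqref{heli} with $f=t^{\nu+1}$. The last statement holds since $\tau$ is a modification followed by a projection.
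\end{proof}

\section{Definition of $R^g$ and the main result Theorem~\ref{full}}\label{defsec}

A \emph{polynomial form of type $(a,b)$} is an expression $P$ that in local holomorphic frames is a finite sum of terms
$$
\varphi\w\zeta_{i_1}\cdots\zeta_{i_a}\,\dbar\zeta_{j_1}\w\cdots\w\dbar\zeta_{j_b},
$$
where $\varphi$ is a smooth form and the $\zeta_i$ are the entries of $\zeta$. A polynomial form is a finite sum of such expressions. The operator $\dbar$ acts on polynomial forms by Leibniz' rule. We write $P(\sigma_\e)$ for the result of substituting $\sigma_\e$ for $\zeta$. In the same way we get the smooth form $P(\Pi)$ on $Y$ and the almost semi-meromorphic current $P(\sigma)$ on $X$.

If $P$ has type $(a,b)$, then by Lemma~\ref{fibre} the pullback of $t^{-a-b}P(\Pi)$ to $X\times\{t\}$ is $P(\sigma_\e)$. Lemma~\ref{limit} therefore shows that the following definition makes sense.

\begin{df}
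For a polynomial form $P$ we let
$$
T^g[P]=\lim_{\e\to0}P(\sigma_\e),\qquad R^g[P]=\1_{Z_0}T^g[P].
$$
\end{df}

Both operations commute with multiplication by smooth forms. Thus $R^g[P]$ has the meaning described in the introduction.

\begin{thm}\label{full}
Let $g\colon E\to F$ be a non-trivial holomorphic morphism.

\smallskip\noindent
(i) The currents $T^g[P]$ and $R^g[P]$ are pseudomeromorphic, and $R^g[P]=0$ if $P$ has type $(a,b)$ with $b<\kappa$. Moreover $T^g[P]=P(\sigma)+R^g[P]$ and
\begin{equation}\label{leib}
R^g[\dbar P]=\dbar R^g[P]+\res P(\sigma).
\end{equation}

\smallskip\noindent
(ii) If $\pi$ is a modification of $X$, then $\pi_*R^{\pi^*g}=R^g$. The current $R^{g^*}$ is the transpose of $R^g$.

\smallskip\noindent
(iii) Formula \eqref{main} holds with $W_\Phi=\tau_*\big(\log|t|^2\,\Phi(S,Q)\big)$, and
$$
R^g[\varphi_\Phi]=\tau_*\big([\Delta]\w\Phi(S,Q)\big).
$$
If $\Phi$ is a polynomial in the Chern forms with integer coefficients, this is a generalized cycle.

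\smallskip\noindent
(iv) If $\Phi$ is the Segre form of $E$, then $R^g[\varphi_\Phi]=\1_{Z_0}M^g$, and the right hand sides of \eqref{main} and \eqref{and} coincide.

\smallskip\noindent
(v) If $g$ is generically injective, then $B_1=R^{0,1}$ and $B_b=R^g[\dbar u_b]$ for $b\ge2$.
\end{thm}

By (v), the entries of $B_b$, $b\ge2$, are linear combinations of those of $R^{r-1,b}$ with constant coefficients. In this way $R^g$ inherits the duality principle of \cite{A06}.

\section{Proof of Theorem~\ref{full}}\label{proofsec}

\subsection{Proof of (i) and (ii)}
The currents are pseudomeromorphic by Lemma~\ref{limit}, and the vanishing follows from the dimension principle. Over $X\setminus Z_0$ we have $\sigma_\e=(g^\dagger g+K+\e)^{-1}g^\dagger$, where $K$ is the orthogonal projection onto $\Ker g$. Hence $\sigma_\e\to\sigma$ smoothly there, and so $\1_{X\setminus Z_0}T^g[P]=P(\sigma)$. Clearly $\dbar T^g[P]=T^g[\dbar P]$. Applying $\1_{Z_0}$ to this equality gives \eqref{leib}.

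The section $\sigma_\e$ of $\pi^*g$ is $\pi^*\sigma_\e$, and the rank of $\pi^*g$ drops precisely on $\pi^{-1}Z_0$. This gives the first part of (ii). The second part follows from the proof of Lemma~\ref{fibre}.

\subsection{Proof of (iii)}
The form $\Phi(S,Q)$ is smooth and closed on $Y$, and it is $\Phi(E,F)$ on $X\times\{\infty\}$. The Poincar\'e-Lelong formula for the meromorphic function $t$ gives
$$
dd^cW_\Phi=\tau_*\big([\Delta]\w\Phi(S,Q)\big)+\tau_*\big([X']\w\Phi(S,Q)\big)-\Phi(E,F).
$$
Since $X'\to X$ is a modification, the second term is locally integrable, and by \eqref{zero} it is the middle term in \eqref{main}. The first term is closed, has order $0$, and has support on $Z_0$. By Lemma~\ref{fibre}, and Lemma~\ref{limit} with $\nu=0$, the sum of these two terms is $T^g[\varphi_\Phi]$. Applying $\1_{Z_0}$ we see that the first one is $R^g[\varphi_\Phi]$.

Over $X\setminus Z_0$ the current $W_\Phi$ is the integral over $\Pk^1$ of $\log|t|^2$ times a smooth form, so it is smooth there. It has order $0$, and it has no mass on $Z_0$ since $\tau^{-1}Z_0$ is a null set. Hence it is locally integrable.

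\subsection{Proof of (iv)}
By the proof of Lemma~\ref{fibre}, $\varphi_\Phi(\sigma_\e)$ is the Segre form of $(E,h_\e)$. Its limit is known from \cite{AL}, and we include the short computation. We use the notation of Section~\ref{mg}. Let $u=\log|G|^2$ and $\chi_\e=|G|^2/(|G|^2+\e)$. By \eqref{ddG}, the pullback under $\pi$ of the form $\omega_E$ associated with $h_\e$ is
$$
\omega_\e=\omega_E+dd^c\log(e^u+\e)=\omega_E+\chi_\e(\omega_F-\omega_E)+\dbar\chi_\e\w\partial u/2\pi i .
$$
For $j\ge1$ we have $\chi_\e^j\partial u\to\partial u$ in $L^1_{\rm loc}$. Applying $\dbar$ and using \eqref{ddG} we get $\dbar\chi_\e^j\w\partial u/2\pi i\to[\Delta']$. The last term in $\omega_\e$ has square zero, and so
$$
\omega_\e^\ell\to\omega_F^\ell+[\Delta']\w\int_0^1\ell\big(\omega_E+y(\omega_F-\omega_E)\big)^{\ell-1}dy=\omega_F^\ell+[\Delta']\w\sum_{i+j=\ell-1}\omega_E^i\w\omega_F^j .
$$
In view of \eqref{mdef},
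$$
T^g[\varphi_\Phi]=M^g+p_*\pi_*\sum_{\ell\ge0}\omega_F^\ell .
$$
The last term has no mass on $Z_0$, which gives the first claim. By \cite[Lemma~5.7]{An} it equals $\1_{X\setminus Z}s(\Ima g)$. Since the right hand side of \eqref{main} is $T^g[\varphi_\Phi]-s(E)$, the second claim follows.

\subsection{Proof of (v)}
We first recover a known regularization, cf.~\cite{BS}.

\begin{lma}\label{regul}
Let $\phi\not\equiv0$ be a holomorphic section of a Hermitian bundle, and let $\chi_\e=|\phi|^2/(|\phi|^2+\e)$. Let $\pi$ be a modification such that $\pi^*\phi=\phi^0\phi'$, where $\phi^0$ is a section of a line bundle and $\phi'$ is non-vanishing. If $v=\pi_*(\omega/(\phi^0)^\nu)$ with $\omega$ smooth and $\nu\ge1$, then $\chi_\e^\nu v\to v$ and $\dbar\chi_\e^\nu\w v\to\res v$.
\end{lma}

\begin{proof}
Choose the metric on the line bundle so that $|\phi^0|=|\pi^*\phi|$. Then $\chi_\e/\phi^0$ is the section $\sigma_\e$ of $\phi^0$. By (i), with $P=\zeta^\nu$, we get $\chi_\e^\nu/(\phi^0)^\nu\to1/(\phi^0)^\nu$. Both claims follow from this limit and its $\dbar$-derivative.
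\end{proof}

Since $R^{1,0}=0$, \eqref{leib} gives $R^{0,1}=\res\sigma=B_1$. In the same way it is enough to prove that $R^g[u_b]=0$ for $b\ge2$. Let $\bar g_j=\langle\cdot,ge_j\rangle$, which is a section of $F^*$, and let $A$ be the matrix with entries $A_{ji}=h_\e(e_i,e_j)$. Then $\sigma_\e^i=\sum_j(A^{-1})_{ij}\bar g_j$. The terms where $\dbar$ falls on $A^{-1}$ are annihilated by $\bar g_1\w\cdots\w\bar g_r$, so
$$
u_b(\sigma_\e)=\frac{\bar g_1\w\cdots\w\bar g_r}{\det A}\w\Big(\sum_{i,j}\lambda_i(A^{-1})_{ij}\dbar\bar g_j\Big)^{b-1}.
$$
The $\dbar\bar g_j$ are even and thus commute. We substitute them for $\mu_j$ in the Gaussian integral
\begin{equation}\label{gauss}
\frac1{\pi^r}\int_{\C^r}(\lambda\cdot\alpha)^{b-1}(\mu\cdot\bar\alpha)^{b-1}e^{-h_\e(\alpha,\alpha)}dV(\alpha)=\frac{(b-1)!}{\det A}\Big(\sum_{i,j}\lambda_i(A^{-1})_{ij}\mu_j\Big)^{b-1}.
\end{equation}
Let $\nu=r+b-1$ and $\Omega'=\sum_j(-1)^{j-1}\alpha_j\,d\alpha_1\w\cdots\widehat{d\alpha_j}\cdots\w d\alpha_r$. Integrating out the radial variable we get
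$$
u_b(\sigma_\e)=c\int_{\Pk^{r-1}}\frac{\bar g_1\w\cdots\w\bar g_r\w(\sum_j\bar\alpha_j\dbar\bar g_j)^{b-1}\w(\lambda\cdot\alpha)^{b-1}\,\overline{\Omega'}\w\Omega'}{(|g\alpha|^2+\e|\alpha|^2)^\nu}
$$
with a constant $c$. Put $\bar G=\sum\bar\alpha_j\bar g_j$. The part of $\bar G\w(\dbar\bar G)^{\nu-1}$ of degree $r-1$ in $d\bar\alpha$ is a nonzero constant times $\bar g_1\w\cdots\w\bar g_r\w(\sum\bar\alpha_j\dbar\bar g_j)^{b-1}\w\overline{\Omega'}$. Hence
$$
u_b(\sigma_\e)=c'\,p_*(\chi_\e^\nu v),\qquad v=\frac{\bar G\w(\dbar\bar G)^{\nu-1}}{|g\alpha|^{2\nu}}\w(\lambda\cdot\alpha)^{b-1}\Omega',
$$
where $\chi_\e=|G|^2/(|G|^2+\e)$. The first factor in $v$ is $u_\nu$ evaluated at the minimal inverse of the section $G$. So Lemma~\ref{regul} applies with $\phi=G$, and $T^g[u_b]=c'p_*v$. Since $v$ is almost semi-meromorphic and $p^{-1}Z$ has positive codimension, $R^g[u_b]=c'p_*(\1_{p^{-1}Z}v)=0$. This completes the proof of Theorem~\ref{full}, and thus of Theorem~\ref{thmA} and Corollary~\ref{corA}.

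\section{Factorization through classical residue currents}\label{class}

\subsection{The case when $E$ is a line bundle}
We regard $g$ as a section of $H=F\otimes E^*$, so that $\sigma\cdot g=1$. Let $\iota$ be the antiderivation of polynomial forms that annihilates smooth forms and $\zeta$, and maps $\dbar\zeta$ to $\zeta$. If $P$ has type $(a,b)$ and $\nu=a+b\ge1$, then
\begin{equation}\label{rone}
R^g[P]=\frac1\nu\res\,(\iota P)(\sigma).
\end{equation}
Indeed, $\sigma_\e=\chi_\e\sigma$ with $\chi_\e=|g|^2/(|g|^2+\e)$, so
$$
P(\sigma_\e)=\chi_\e^\nu P(\sigma)+\nu^{-1}\dbar\chi_\e^\nu\w(\iota P)(\sigma),
$$
and \eqref{rone} follows from Lemma~\ref{regul}.

\begin{lma}\label{power}
Let $B^N_b$, $b\ge1$, be the components of the Bochner-Martinelli current of $g^{\otimes N}$. The entries of $B^N_b$ are linear combinations of those of $R^{(N-1)b,b}$. Conversely, if $a\le(N-1)b$, then $R^{a,b}$ factors through $B^N_b$, with coefficients that are polynomials in $g$.
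\end{lma}

\begin{proof}
The minimal inverse of $g^{\otimes N}$ is $\sigma^{\otimes N}$. Let $y_j=\zeta^{\otimes N}\cdot V_j$, where the $V_j$ are constant in a holomorphic frame for $H^{\otimes N}$. Then $P=\dbar y_1\w\cdots\w\dbar y_b$ has type $((N-1)b,b)$ and $\iota P=N\Omega(y)$. So the first claim follows from \eqref{rone}.

By polarization and \eqref{rone}, the entries of $R^{a,b}$ are linear combinations of currents
\begin{equation}\label{entry}
\res\big((\sigma\cdot w)^a\,\Omega(\sigma\cdot v_1,\ldots,\sigma\cdot v_b)\big),
\end{equation}
where $w$ and the $v_j$ are constant in a holomorphic frame for $H$. For $\lambda\in\C$ take the holomorphic sections $V_j=(g+\lambda w)^{\otimes(N-1)}\otimes v_j$. Then
$$
\Omega(\sigma^{\otimes N}\cdot V_1,\ldots,\sigma^{\otimes N}\cdot V_b)=(1+\lambda\,\sigma\cdot w)^{(N-1)b}\,\Omega(\sigma\cdot v_1,\ldots,\sigma\cdot v_b).
$$
The residue of the left hand side is a combination of the entries of $B^N_b$ whose coefficients are polynomials in $g$ and $\lambda$. If $a\le(N-1)b$, the coefficient of $\lambda^a$ in the residue of the right hand side is a nonzero multiple of \eqref{entry}.
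\end{proof}

\begin{proof}[Proof of the first part of Theorem~\ref{thmB}]
Let $\Theta$ be the curvature of $H$, and put
$$
f=\zeta\cdot\Theta g,\qquad\theta=\zeta\cdot Dg,\qquad\beta=\dbar\zeta\cdot Dg,\qquad\gamma=\zeta\cdot(\Theta\w Dg).
$$
By \eqref{mfac}, $M^g_k=(2\pi i)^{-k}R^g[(\Theta_E+f+\beta)^k]$. Only terms of type $(a,b)$ with $a+b\le k$ and $b\ge\kappa$ contribute, and Lemma~\ref{power} takes care of those with $a\le(N-1)b$. If $a>(N-1)b$, then $k\ge a+b\ge Nb+1\ge N\kappa+1\ge k$. So it only remains to treat $P=f^a\w\beta^\kappa$, where $a=(N-1)\kappa+1$ and $k=a+\kappa$.

By \eqref{rone}, $R^g[P]=(\kappa/k)\res\,(f^a\w\theta\w\beta^{\kappa-1})(\sigma)$. On a modification where the ideal of $g$ is principal we write locally $g=g^0g'$, with $g^0$ a function and $g'$ non-vanishing. Then $\sigma=\sigma'/g^0$, where $\sigma'$ is smooth and $\sigma'\cdot g'=1$. In particular $\dbar\sigma'\cdot g'=0$. Evaluating at $\sigma$ we find
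$$
f=\sigma'\cdot\Theta g',\quad\beta=\dbar\sigma'\cdot Dg',\quad\theta=\sigma'\cdot Dg'+\frac{dg^0}{g^0},\quad\gamma=\sigma'\cdot(\Theta\w Dg')+f\w\frac{dg^0}{g^0}.
$$
Thus $f$, $\beta$ and $f\w\theta-\gamma$ are smooth on the modification. By \eqref{res} therefore
$$
R^g[P]=\frac\kappa k\res P'(\sigma),\qquad P'=f^{a-1}\w\gamma\w\beta^{\kappa-1}.
$$
Since $P'$ has type $(a,\kappa-1)$, we have $R^g[P']=0$, and \eqref{leib} gives $\res P'(\sigma)=R^g[\dbar P']$. The terms of $\dbar P'$ where $\dbar$ falls on the coefficients have type $(a,\kappa-1)$ and do not contribute. The others have type $(a-1,\kappa)=((N-1)\kappa,\kappa)$, and so Lemma~\ref{power} applies.
\end{proof}

\subsection{The case of higher rank}

\begin{proof}[Proof of the first part of Theorem~\ref{thmC}~(i)]
Only terms of type $(0,\kappa)$ in \eqref{mfac} contribute to $M^g_\kappa$. Thus
$$
M^g_\kappa=(2\pi i)^{-\kappa}R^g\big[h_\kappa(\dbar\zeta\w Dg)\big],
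$$
where $h_\kappa(A)$ is the part of degree $\kappa$ of $\det(I-A)^{-1}$. If $\kappa=1$ we are done, since $R^{0,1}=B_1$.

In general, expanding the Gaussian integral for $\det(I-A)^{-1}$ gives
$$
h_\kappa(A)=\frac1{\kappa!\,\pi^r}\int_{\C^r}\Big(\sum_{i,j}\lambda_iA_{ij}\bar\lambda_j\Big)^\kappa e^{-|\lambda|^2}dV(\lambda).
$$
For $A=\dbar\zeta\w Dg$ the sum is $\dbar\zeta(\lambda)\cdot(Dg)\bar\lambda$. Hence $M^g_\kappa$ factors through $R^g[(\dbar\zeta(\lambda))^\kappa]$. By \eqref{leib} and the vanishing in Theorem~\ref{full}~(i), this current is the residue of $\sigma(\lambda)\w(\dbar\sigma(\lambda))^{\kappa-1}$.

Let $\delta_j$ denote interior multiplication by $ge_j$ on $\Lambda F^*$. Outside $Z$ we have $\sigma g=I$, so $\delta_j\sigma^i$ is $1$ if $i=j$ and $0$ otherwise, and $\delta_j\dbar\sigma^i=0$. With suitable signs therefore
$$
\sigma(\lambda)\w(\dbar\sigma(\lambda))^{\kappa-1}=\sum_i\pm\lambda_i\,\delta_1\cdots\widehat{\delta_i}\cdots\delta_r\,u_\kappa(\sigma).
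$$
Taking residues we see that $M^g_\kappa$ factors through $B_\kappa$.
\end{proof}

\section{Some examples and remarks}\label{exsec}

The first example completes the proof of Theorem~\ref{thmB}.

\begin{ex}
Let $k>N\kappa+1$, $\ell=k-\kappa$ and $X=\C^\kappa_z\times\C^2_x\times\C^\ell_y$. Let $E$ be the trivial line bundle with the trivial metric. Give $F=X\times\C^{\kappa+1}$ the metric $e^\psi|v_1|^2+|v_2|^2+\cdots+|v_{\kappa+1}|^2$, where $\psi=|y|^2$, and let
$$
g=(z_1x_1,\ z_1x_2,\ z_2,\ldots,z_\kappa).
$$
Then $\codim Z=\kappa$. Put
$$
\xi=(e^\psi\bar x_1,\bar x_2),\qquad h=\xi_1x_1+\xi_2x_2,\qquad\Xi=\dbar\xi_1\w\dbar\xi_2\w dx_1\w dx_2 .
$$
We compute in the set $\{x\ne0\}$. There $g$ defines the submanifold $\{z=0\}$, and by \eqref{reg}, $M^g_k=[z=0]\w(dd^c\log h)^\ell$. Modulo $\dbar\xi_1$ and $\dbar\xi_2$ we have $dd^c\log h=(\xi_1x_1/h)\,dd^c\psi$. Hence
\begin{equation}\label{lhs}
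\Xi\w M^g_k=(\xi_1x_1/h)^\ell\,[z=0]\w\Xi\w(dd^c\psi)^\ell .
\end{equation}

Next we compute $\Xi\w R^{a,b}$. Let $q=h|z_1|^2+|z_2|^2+\cdots+|z_\kappa|^2+\e$ and $\eta_j=q^{-1}\partial q/\partial z_j$. Then
$$
\sigma_\e=(\eta_1\xi_1/h,\ \eta_1\xi_2/h,\ \eta_2,\ldots,\eta_\kappa).
$$
After multiplication by $\Xi$, the functions $\xi$ and $h$ behave as constants under $\dbar$, so only the differentials $d\bar z_j$ occur. Thus $\Xi\w R^{a,b}=0$ if $b>\kappa$, and we already know that $R^{a,b}=0$ if $b<\kappa$.

If $b=\kappa$, then each nonzero entry of $\Xi\w\sigma_\e^{\otimes a}\otimes(\dbar\sigma_\e)^{\otimes\kappa}$ is, up to sign,
$$
(\xi/h)^I\eta^J\,\Xi\w\dbar\eta_1\w\cdots\w\dbar\eta_\kappa=(\xi/h)^I\eta^J\frac{\e h}{q^{\kappa+1}}\,\Xi\w d\bar z=c\,(\xi/h)^I\,\partial_z^J\Big(\frac{\e h}{q^{\kappa+1}}\Big)\Xi\w d\bar z .
$$
Here $d\bar z=d\bar z_1\w\cdots\w d\bar z_\kappa$, $c$ is a constant, and the multiindices satisfy $|J|=a$ and $|I|=J_1+1\le a+1$. The function $\e h/q^{\kappa+1}$ tends to $\pi^\kappa/\kappa!$ times the Dirac measure $\delta_0(z)$. So the entries of $\Xi\w R^{a,\kappa}$ are constant multiples of
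\begin{equation}\label{rhs}
(\xi/h)^I\,\partial_z^J\delta_0(z)\,\Xi\w d\bar z,\qquad|I|\le a+1.
\end{equation}

Assume now that $M^g_k$ factors, near the origin, through the Bochner-Martinelli current of $g^{\otimes N}$. By Lemma~\ref{power} it then factors through the currents $R^{(N-1)b,b}$. Let $A=(N-1)\kappa+1$. We multiply the factorization by $h^A\Xi$ and take the direct image under $(z,x,y)\mapsto(x,y)$ over $\{x\ne0\}$. By \eqref{rhs} the result extends smoothly across $\{x=0\}$.

Since $\Xi\w(dd^c\psi)^\ell$ is a non-vanishing form of top degree in $(x,y)$, it follows from \eqref{lhs} that $(\xi_1x_1)^\ell h^{A-\ell}$ is smooth. Setting $y=0$ we conclude that
$$
|x_1|^{2\ell}/(|x_1|^2+|x_2|^2)^{\ell-A}
$$
is smooth at $0$. Being homogeneous, it must be a polynomial in $x$ and $\bar x$. But $\ell>A$, and $|x_1|^2+|x_2|^2$ does not divide $|x_1|^{2\ell}$. This is a contradiction.
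\end{ex}

The next example completes the proof of Theorem~\ref{thmC}~(i).

\begin{ex}
Let $k>\kappa$ and $\ell=k-\kappa-1$, and let $X=\C^{\kappa+1}_x\times\C^\ell_y$. Let $E=X\times\C^2$ have the trivial metric, let $F=X\times\C^{\kappa+1}$ have the metric $e^{|y|^2}|v|^2$, and put
$$
g\alpha=\big(x_j(\alpha_1-j\alpha_2)\big)_{j=0}^\kappa .
$$
Then $Z$ is the set where at most one $x_j$ is nonzero, so $\codim Z=\kappa$. The zero set of $G$ consists of $p^{-1}\{x=0\}$, which has multiplicity $1$, and the sets $\{\alpha_1=j\alpha_2,\ x_i=0\text{ for }i\ne j\}$. They all have codimension $\kappa+1$. Thus $G$ defines a regular embedding with $\mathcal N\otimes L=p^*F$, and by \eqref{reg},
$$
\1_{\{x=0\}}M^g=s(F)\w[x=0]=(1-dd^c|y|^2)^{-\kappa-1}\w[x=0].
$$
In particular $\1_{\{x=0\}}M^g_k\ne0$.

On the other hand, $m-r+1=\kappa$, so the components of $B^g$ have bidegree $(0,b)$ with $b\le\kappa$. By the dimension principle $\1_{\{x=0\}}B^g=0$. Hence $M^g_k$ does not factor through $B^g$. For $r>2$ we take the direct sum of $g$ and the identity of a trivial bundle with trivial metric. This changes neither $m-r$ nor, by \cite[Theorem~4.4~(v)]{An}, the current $M^g$.
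\end{ex}

Our last example proves Theorem~\ref{thmC}~(ii).

\begin{ex}
Let $g=\diag(z,zx)$ on $\C^2$. The Segre form of $(E,h_\e)$ of degree $2$ is
$$
dd^c\log(|z|^2+\e)\w dd^c\log(|zx|^2+\e)=\frac{\e^2|z|^2}{(|z|^2+\e)^2(|zx|^2+\e)^2}\,\frac{i\,dz\w d\bar z}{2\pi}\w\frac{i\,dx\w d\bar x}{2\pi}.
$$
Substituting $|z|^2=\e y$ and using Corollary~\ref{corA}, we find that in $\{x\ne0\}$
\begin{equation}\label{logm}
M^g_2=\mu(|x|^2)\,[z=0]\w\frac{i\,dx\w d\bar x}{2\pi},
\end{equation}
where
$$
\mu(u)=\int_0^\infty\frac{y\,dy}{(1+y)^2(1+uy)^2}=\frac{(u+1)\log u-2(u-1)}{(u-1)^3}.
$$
Thus $\mu(u)=\log(1/u)+O(1)$ when $u\to0$.

Assume that near $0$ the current $M^g_2$ is a finite sum of products of smooth forms and residues of almost semi-meromorphic currents. Then $M^g_2=\res v$ for a single such current $v=\pi_*(\omega/f)$, of bidegree $(2,1)$. After further blowups, and after shrinking the neighborhood, we may assume that $\pi$ is biholomorphic outside the origin and that the zero set of $f\,\pi^*(zx)$ has normal crossings in a smooth surface.

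The strict transform $C$ of $\{z=0\}$ is mapped isomorphically onto $\{z=0\}$. At the point of $C$ above the origin we can therefore take coordinates $(w,x)$ with $C=\{w=0\}$. By the normal crossings condition, $f=w^jx^l$ in a suitable frame. Where $x\ne0$, \eqref{res} shows that $M^g_2=x^{-l}\,\dbar(1/w^j)\w\omega$. We integrate with respect to $w$ and compare with \eqref{logm}. It follows that $x^l\mu(|x|^2)$ is a constant times a derivative of a coefficient of $\omega$, evaluated at $(0,x)$. In particular it is smooth at $x=0$.

This function is $o(|x|^{l-1})$, so by Taylor's formula it is $O(|x|^l)$. Hence $\mu$ is bounded near $0$, which is a contradiction.
\end{ex}

\begin{remark}
The invariance of $\Phi$ is needed for the potential $W_\Phi$, but not for the residue term. Let $\Theta_\e=\Theta_E+\dbar(\sigma_\e Dg)$ be the curvature of $h_\e$. By Theorem~\ref{full}~(i), all the tensor powers $\Theta_\e^{\otimes k}$ converge as currents, and the part of the limit on $Z_0$ factors through $R^g$. The limit is $\dbar$-cohomologous to $\Theta_E^{\otimes k}$, since
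$$
\Theta_\e^{\otimes k}-\Theta_E^{\otimes k}=\dbar\sum_{j=0}^{k-1}\Theta_\e^{\otimes j}\otimes(\sigma_\e Dg)\otimes\Theta_E^{\otimes(k-1-j)},
$$
and the sum is a polynomial form evaluated at $\sigma_\e$.
\end{remark}

The other question at the end of \cite{An}, on curvature conditions that make $M^g$ positive, is not addressed here.

\end{document}
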